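\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\NS}{N_\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\bar\sigma}

\title[Optimal metric upper bounds]{Optimal metric upper bounds for Steklov and Laplace eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Colbois and Girouard bounded the Steklov eigenvalues of a compact manifold using its volume together with the volume, distortion, number of components, and packing and growth constants of its boundary. We find the optimal form of this bound. The dependence on the packing constants drops from a power to a squared logarithm, and the dependence on the distortion is quadratic even if only the intrinsic packing constant is known. In dimension at least three, examples built from expanders show that the new bound is sharp in all of its parameters simultaneously, up to a dimensional factor. For surfaces a further improvement holds, and it is sharp as well. We also obtain the optimal form of the corresponding bound for the Laplacian on closed manifolds.
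\end{abstract}
\maketitle

\section{\bf Introduction}
Throughout, $M$ is a smooth compact connected Riemannian manifold of dimension $n+1\geq2$ whose boundary $\Sigma$ has connected components $\Sigma_1,\dots,\Sigma_b$. Its \emph{Steklov eigenvalues} $0=\sigma_0<\sigma_1\leq\sigma_2\leq\cdots$ are the numbers $\sigma$ for which some nonzero harmonic function satisfies $\partial_\nu u=\sigma u$ on $\Sigma$. We refer to the survey~\cite{CGGS}, whose Section~4.4 treats upper bounds that involve metric invariants and no curvature. Such bounds grew out of the decomposition methods of~\cite{GNY,CM}; see~\cite{CGG,CG}. The purpose of this paper is to determine how large $\sigma_k$ can be when the invariants used in~\cite{CG} are prescribed.

\subsubsection*{Notations}
We keep the conventions of~\cite{CG}. The geodesic distances of $M$ and $\Sigma$ are $d_M$ and $d_\Sigma$, with open balls $B^M(x,r)$ and $B^\Sigma(x,r)$. Distinct components of $\Sigma$ are at infinite $d_\Sigma$-distance. We write $|M|$ for the volume of $M$ and $|S|$ for the $n$-dimensional volume of $S\subset\Sigma$.
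\begin{itemize}
\item The \emph{distortion} $\Lambda$ is the least number such that $d_\Sigma\leq\Lambda d_M$ on each $\Sigma_j$.
\item A \emph{growth constant} is a number $\Gamma$ such that $|B^\Sigma(x,r)|\leq\Gamma r^n$ for all $x$ and $r$.
\item An integer is a \emph{packing constant} of a metric space if every ball can be covered by that many balls of half the radius. Packing constants of $(\Sigma,d_M)$ and $(\Sigma,d_\Sigma)$ are written $N_M$ and $\NS$. They are at least $2$.
\end{itemize}
Logarithms are in base $2$, and $x\asymp y$ means that $x/y$ lies between two positive constants depending only on $n$. We set
$$N:=\min\{N_M,\,b\NS\},\qquad \bs_k:=\sigma_k\,\frac{|\Sigma|^{\frac{n+2}{n}}}{|M|}.$$

\subsection{Upper bounds in terms of metric invariants}
The main theorem of Colbois and Girouard and its intrinsic version \cite[Theorem~1 and Corollary~2]{CG} read
\begin{equation}\label{eq:CG}
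\bs_k\leq512\,b^2N_M^3\Gamma\Lambda^2k^{2/n},\qquad
\bs_k\leq512\,b^5\NS^{3\log(2\Lambda)}\Gamma\Lambda^2k^{2/n}.
\end{equation}
Their proof gives the first inequality with $b^{1+2/n}N_M^{1+4/n}\Gamma^{2/n}$ in place of $b^2N_M^3\Gamma$, and they show that the exponent of $k$ is optimal. We know of no later improvement. Our first result is the following.

\begin{theorem}\label{thm:main}
For each $k\geq1$,
\begin{equation}\label{eq:main}
\sigma_k\leq(192\,\Lambda\log N)^2\,\frac{|M|}{|\Sigma|^{\frac{n+2}{n}}}\,(32\,b\,\Gamma k)^{2/n}.
\end{equation}
\end{theorem}

The numerical constants have not been optimized.

\begin{rem}
Fix the intrinsic geometry of $\Sigma$. The second inequality in~\eqref{eq:CG} has degree $2+3\log\NS\geq3n+2$ in $\Lambda$, while~\eqref{eq:main} has degree $2$. Thus, in families with fixed boundary and bounded volume such as those of~\cite{CiG}, the distortion grows at least like $\sqrt{\sigma_1}$.
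\end{rem}

The same proof applies to the Laplace eigenvalues $0=\lambda_0<\lambda_1\leq\cdots$ of a closed manifold, for which \cite[Corollary~4]{CG} gives $\lambda_k|\Sigma|^{2/n}\leq2048\,\Gamma\NS^3k^{2/n}$.

\begin{cor}\label{cor:laplace}
If $\Sigma$ is a closed connected Riemannian manifold of dimension $n$, then for each $k\geq1$,
$$\lambda_k|\Sigma|^{2/n}\leq(192\log\NS)^2(32\,\Gamma k)^{2/n}.$$
\end{cor}

On a surface one can always take $\NS=3$ and $\Gamma=2$, and~\eqref{eq:main} has order $\Lambda^2b^2k^2\log^2N$. In this case the logarithm can be separated from the index $k$.

\begin{theorem}\label{thm:surface}
There is a universal constant $C$ such that, if $n=1$, then for each $k\geq1$,
$$\sigma_k\leq C\Lambda^2b^2\bigl(\log^2N+\Lambda k^2\bigr)\frac{|M|}{|\Sigma|^3}.$$
\end{theorem}

\subsection{Optimality}
Let $\mathcal S_k=\mathcal S_k(n,b,\Lambda,\Gamma,N_M,\NS)$ be the supremum of $\bs_k$ over all manifolds of dimension $n+1$ that have at most $b$ boundary components, have distortion at most $\Lambda$, and admit $\Gamma,N_M,\NS$ as growth and packing constants. This is the best possible right-hand side in~\eqref{eq:CG}. The next result determines it up to a dimensional factor.

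\begin{theorem}\label{thm:sharp}
There is a constant $K=K(n)$ such that the following hold for all integers $k,b\geq1$.
\begin{enumerate}
\item[(a)] If $n\geq2$ and $\Lambda,\Gamma,N_M,\NS\geq K$, then
$$\mathcal S_k\asymp\Lambda^2(\log N)^2(b\,\Gamma k)^{2/n}.$$
This remains true if $|M|$ and $|\Sigma|$ are also required to take arbitrary given positive values.
\item[(b)] If $n=1$, $\NS=3$, $\Gamma=2$ and $\Lambda,N_M\geq K$, then
$$\mathcal S_k\asymp\Lambda^2b^2\bigl(\log^2N+k^2\min\{\Lambda,\log^2N\}\bigr).$$
\item[(c)] If $n\geq2$ and $\Gamma,\NS\geq K$, then the supremum of $\lambda_k|\Sigma|^{2/n}$ over closed connected $n$-manifolds admitting these constants is $\asymp(\log\NS)^2(\Gamma k)^{2/n}$.
\end{enumerate}
\end{theorem}

\begin{rem}
Some threshold on $\Gamma,N_M,\NS$ is unavoidable, because small balls are almost Euclidean. We do not claim optimality for $\Lambda$ close to $1$, nor for manifolds of a fixed topological type.
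\end{rem}

\subsubsection*{Earlier work behind the proofs}
We replace the Colbois--Maerten lemma used in~\cite{CG} by the random partitions of Calinescu, Karloff and Rabani~\cite{CKR}, analysed as in Mendel and Naor \cite[Lemma~3.1]{MN}. That such partitions lose only a logarithm of the packing constant is due to Gupta, Krauthgamer and Lee~\cite{GKL}. They were used to bound Laplace eigenvalues in~\cite{LM,KLPT,Lee}, and the squared logarithm of a doubling constant already appears in~\cite{LM}. The case $N=N_M$ of Theorem~\ref{thm:main} and Corollary~\ref{cor:laplace} adapt that method. The case $N=b\NS$ needs an additional averaging step to avoid a loss in $\Lambda$. Theorem~\ref{thm:surface} uses a variant of ball growing~\cite{LR}. Manifolds with large Steklov eigenvalues were modelled on expanders in~\cite{CG2,CGR}. The new point in our examples is that all the metric invariants are controlled at once.

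\subsection*{Plan of the paper}
Theorem~\ref{thm:main} and Corollary~\ref{cor:laplace} are proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:surface} in Section~\ref{sec:surface}. Section~\ref{sec:sharp} contains the examples that prove Theorem~\ref{thm:sharp}.

\section{\bf Upper bounds from random partitions}\label{sec:upper}
Recall that
\begin{equation}\label{eq:minmax}
\sigma_k=\min_{E}\max_{0\neq u\in E}\frac{\int_M|\nabla u|^2}{\int_\Sigma u^2},
\end{equation}
where $E$ runs over the $(k+1)$-dimensional subspaces of $H^1(M)$. We use this in the following standard form.

\begin{lemma}\label{lem:trial}
Let $u_1,\dots,u_{2k}\geq0$ be $1$-Lipschitz functions on $M$ such that the sets $\{u_i>0\}$ are disjoint and $\int_\Sigma u_i^2\geq\alpha>0$. Then $\sigma_k\leq|M|/(k\alpha)$.
\end{lemma}
\begin{proof}
Fewer than $k$ of the sets $\{u_i>0\}$ have volume greater than $|M|/k$. Hence $k+1$ of the functions have energy at most $|M|/k$. Use their span in~\eqref{eq:minmax}.
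\end{proof}

Theorem~\ref{thm:main} will follow from a more general statement, in which nothing is assumed about the diameters of the sets $S_i$.

\begin{prop}\label{prop:general}
Let $S\subset\Sigma$ have positive measure and be partitioned into finitely many nonempty Borel sets $S_i$. Let $r>0$, let $m\geq1$ be an integer, and put $I(x)=\{i:d_M(x,S_i)\leq r\}$. Suppose that for each $x\in S$,
$$\#I(x)\leq2^m\qquad\text{and}\qquad\sum_{i\in I(x)}|S_i|\leq\frac{|S|}{32k}.$$
Then $\displaystyle\sigma_k\leq\frac{64m^2|M|}{r^2|S|}$.
\end{prop}
\begin{proof}
Let $U_i=\{x\in S:d_M(x,S_i)\leq r\}$. Call the index $i$ \emph{light} if $|U_i|\leq|S|/(16k)$. Since
$$\sum_i|S_i|\,|U_i|=\int_S\sum_{i\in I(x)}|S_i|\,dx\leq\frac{|S|^2}{32k},$$
the union $S'$ of the sets $S_i$ with light index satisfies $|S'|\geq|S|/2$. From now on only light indices are used.

Put $\rho=r/m$. Choose $l\in\{0,\dots,m-1\}$ and an ordering of the light indices, uniformly and independently. Let $A_i$ be the set of $x\in S'$ such that
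$$d_M(x,S_i)\leq l\rho\quad\text{and}\quad d_M(x,S_j)>(l+1)\rho\ \text{ for all $j$ preceding $i$}.$$
Then $A_i\subset U_i$, and $d_M(A_i,A_j)\geq\rho$ for $i\neq j$.

Fix $x\in S'$ and let $q_l$ be the number of light indices with $d_M(x,S_i)\leq l\rho$. We have $q_0\geq1$ and $q_m\leq2^m$. The point $x$ lies in $\bigcup A_i$ as soon as the first of the indices counted by $q_{l+1}$ is also counted by $q_l$. By the inequality of arithmetic and geometric means, this has probability
$$\frac1m\sum_{l=0}^{m-1}\frac{q_l}{q_{l+1}}\geq\Bigl(\frac{q_0}{q_m}\Bigr)^{1/m}\geq\frac12.$$
Hence some choice gives $\sum|A_i|\geq|S|/4$.

Collect the $A_i$ one after another into groups, closing a group once its measure reaches $|S|/(16k)$. A closed group has measure at most $|S|/(8k)$, and the sets left over have measure less than $|S|/(16k)$. So there are at least $2k$ closed groups. To the union $A$ of each group associate the function $\max\{0,\rho/2-d_M(\cdot,A)\}$. Lemma~\ref{lem:trial} applies with $\alpha=\rho^2|S|/(64k)$.
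\end{proof}

By an \emph{$r$-partition} of a compact metric space we mean the following. Choose a maximal family of points $x_i$ at mutual distances at least $r$, and assign each point to the nearest $x_i$, breaking ties by the index. This gives Borel sets with $x_i\in S_i\subset B(x_i,r)$. An open ball of radius $r/2$ contains at most one $x_i$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $S=\Sigma$ and define $r$ by
$$b\,\Gamma(6\Lambda r)^n=\frac{|\Sigma|}{32k}.$$
We check the hypotheses of Proposition~\ref{prop:general} for two different partitions.

First take an $r$-partition of $(\Sigma,d_M)$. If $i\in I(x)$, then $S_i\subset B^M(x,3r)$. Since $B^M(x,4r)\cap\Sigma$ is covered by $N_M^3$ balls of radius $r/2$, we get $\#I(x)\leq N_M^3$. Each set $B^M(x,3r)\cap\Sigma_j$ lies in an intrinsic ball of radius $6\Lambda r$, so that $\sum_{i\in I(x)}|S_i|\leq b\,\Gamma(6\Lambda r)^n$.

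Next take a $\Lambda r$-partition of each $(\Sigma_j,d_\Sigma)$. Fix $x\in\Sigma$ and a component $\Sigma_j$ that contains a point $y$ with $d_M(x,y)\leq r$. The other components do not contribute to $I(x)$. If $i\in I(x)$ and $S_i\subset\Sigma_j$, then $d_M(y,S_i)\leq2r$, so $d_\Sigma(y,S_i)\leq2\Lambda r$ and $S_i\subset B^\Sigma(y,4\Lambda r)$. There are therefore at most $\NS^3$ such sets, of total measure at most $\Gamma(4\Lambda r)^n$. Summing over $j$ gives $\#I(x)\leq b\NS^3$ and the required bound on the measure.

For one of the two partitions, $\#I(x)\leq N^3$ for all $x$. Proposition~\ref{prop:general} with $m=\lceil3\log N\rceil\leq4\log N$ gives
$$\sigma_k\leq64\cdot16(\log N)^2\cdot36\Lambda^2\Bigl(\frac{32\,b\,\Gamma k}{|\Sigma|}\Bigr)^{2/n}\frac{|M|}{|\Sigma|},$$
which is~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:laplace}]
With $M=\Sigma$, formula~\eqref{eq:minmax} defines $\lambda_k$. The proofs above apply unchanged, with $b=\Lambda=1$.
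\end{proof}

\section{\bf Upper bound for surfaces}\label{sec:surface}
If many boundary arcs pass near one point, they all cross the annuli centered there, and these annuli carry many trial functions. If there is no such point, Proposition~\ref{prop:general} applies at a scale that does not depend on $k$.

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Put $\ell=|\Sigma|/(3b)$ and $r=\ell/(18\Lambda)$. The circle $\Sigma_j$ contains at least $|\Sigma_j|/\ell-2$ non-overlapping closed arcs of length $\ell$ that are minimizing in $\Sigma_j$. We can therefore fix $b$ such arcs in $\Sigma$. The endpoints of each arc are at $d_M$-distance at least $18r$. So no arc is contained in a closed ball $D(p,t)$ of $M$ with radius $t<9r$.

We delete arcs in steps. At a given step, let $\theta(p,t)$ be the number of remaining arcs that meet $D(p,t)$, divided by $b$. Stop if $\theta(p,3r)\leq1/(64k)$ for all $p\in M$. Otherwise choose $p$ with $\theta(p,3r)>1/(64k)$, and define
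$$\tau_0=3r,\qquad\tau_{l+1}=\tau_l+2r\,\theta(p,\tau_l)^{2/3}.$$
Let $l$ be the first index with $\theta(p,\tau_{l+1})\leq2\theta(p,\tau_l)$. As $\theta\leq1$ and $\theta$ more than doubles at each earlier index, $l$ exists and
$$\tau_{l+1}\leq3r+2r\sum_{i\geq0}2^{-2i/3}<9r.$$
If this is the $j$-th step, record
$$p_j=p,\qquad t_j=\tau_l,\qquad\theta_j=\theta(p,\tau_l)>\frac1{64k},\qquad w_j=r\theta_j^{2/3},$$
and the family $\mathcal F_j$ of the $b\theta_j$ remaining arcs that meet $D(p_j,t_j)$. Then delete all remaining arcs that meet $D(p_j,t_j+2w_j)$. There are at most $2b\theta_j$ of them. When the process stops, we are in one of two cases.

\smallskip
\textbf{Case 1}: at least $b/2$ arcs were deleted. Then $\sum\theta_j\geq1/4$. Put $k_j=\lceil64k\theta_j\rceil\leq128k\theta_j$, so that $\sum k_j\geq2k$. Divide $(t_j,t_j+w_j)$ into $k_j$ open intervals $J$ of length $s_j=w_j/k_j$. For each of them define
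$$u_J(x)=\min\Bigl\{\operatorname{dist}\bigl(d_M(x,p_j),\R\setminus J\bigr),\ d_M\Bigl(x,\bigcup_{i<j}D(p_i,t_i+w_i)\Bigr)\Bigr\},$$
the second term being omitted for $j=1$. These functions are $1$-Lipschitz and are positive on disjoint sets.

An arc of $\mathcal F_j$ misses $D(p_i,t_i+2w_i)$ for all $i<j$, and $w_i\geq r(64k)^{-2/3}\geq s_j$. On such an arc, $u_J$ is therefore equal to the first term of the minimum. Along the arc, $d_M(\cdot,p_j)$ is $1$-Lipschitz and takes every value in $[t_j,9r]$. So the arc contributes at least $\int_J\operatorname{dist}(t,\R\setminus J)^2dt=s_j^3/12$ to $\int_\Sigma u_J^2$. Hence
$$\int_\Sigma u_J^2\geq\frac{b\theta_js_j^3}{12}=\frac{br^3\theta_j^3}{12k_j^3}\geq\frac{br^3}{12(128k)^3}.$$
Since $r=|\Sigma|/(54b\Lambda)$, Lemma~\ref{lem:trial} gives $\sigma_k\leq C\Lambda^3b^2k^2|M|/|\Sigma|^3$.

\smallskip
\textbf{Case 2}: more than $b/2$ arcs remain. Their union $S$ satisfies $|S|\geq b\ell/2=|\Sigma|/6$, and for every $p$,
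$$|S\cap D(p,3r)|\leq\frac{b\ell}{64k}\leq\frac{|S|}{32k}.$$
Take an $r$-partition of $(S,d_M)$. As before, the sets $S_i$ with $i\in I(x)$ lie in $D(x,3r)$, and $\#I(x)\leq N_M^3$. Each arc contains at most $\ell/r+1\leq19\Lambda$ of the points $x_i$, so also $\#I(x)\leq19\Lambda b$. Proposition~\ref{prop:general} thus applies with $m=\lceil\log(19\Lambda N^3)\rceil$. As $m^2\leq C(\log^2N+\Lambda)$, it gives $\sigma_k\leq C\Lambda^2b^2(\log^2N+\Lambda)|M|/|\Sigma|^3$.
\end{proof}

\section{\bf Optimality of the bounds}\label{sec:sharp}
The goal of this section is to prove Theorem~\ref{thm:sharp}. The letters $c,C$ denote positive constants that depend only on $n$ and may change from line to line. An inequality such as $\Gamma\leq x$ means that some growth constant satisfies it, and likewise for packing constants. The latter will be estimated with the following observation.

\begin{lemma}\label{lem:packing}
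Let $C_1\geq1$, $\rho\geq0$, and let $f:(X,d)\to(X',d')$ satisfy
$$C_1^{-1}d(x,y)-\rho\leq d'(f(x),f(y))\leq C_1(d(x,y)+\rho).$$
If $N'$ is a packing constant of $X'$, then each ball of radius $r\geq8C_1\rho$ in $X$ is covered by $(N')^{C_2}$ balls of radius $r/2$, where $C_2=\lceil\log(16C_1^2)\rceil$.
\end{lemma}
\begin{proof}
The image of the ball lies in a ball of radius $2C_1r$. Cover this by $(N')^{C_2}$ balls of radius $r/(8C_1)$. Their preimages have diameter at most $3r/8$.
\end{proof}

Graphs are finite, and $\#G$ is the number of vertices of $G$. The \emph{gap} of a graph with edge conductances $\kappa_e$ (equal to $1$ unless specified) is the largest $\lambda$ such that
$$\sum_{e=vw}\kappa_e(f(v)-f(w))^2\geq\lambda\sum_vf(v)^2\qquad\text{whenever }\sum_vf(v)=0.$$
The gap of a Cartesian product is the smallest gap of its factors. The path $P_s$ with $s$ vertices has gap at least $s^{-2}$. A gap of at least $c\kappa$ is preserved, up to the value of $c$, if one attaches at most one pendant edge of conductance $\kappa$ to each vertex.

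We use the existence of expanders in the following form~\cite{Bo,HLW}: \emph{for each $q\geq4$ there is a graph $E_q$ with $q$ vertices, degrees at most $4$, gap at least $c$ and diameter $\asymp\log q$.} For even $q$ it can be taken cubic, and for odd $q$ one adds a pendant edge.

\subsection{Manifolds modelled on networks}
A \emph{network} consists of a finite set $W$ and two graphs of degree at most $4n+7$:
\begin{itemize}
\item a graph $Y$ whose vertices form a subset of $W$, and whose components are cycles if $n=1$;
\item a graph $G$ with vertex set $W$, whose edges have lengths $\ell_e\geq1$ and conductances $\kappa_e\in(0,1]$.
\end{itemize}
The edges of $Y$ have length $1$ and are regarded as distinct from those of $G$. We require $Y\cup G$ to be connected. Its path distance is $d_W$, and that of $Y$ is $d_Y$. The graph $Y$ will model the boundary, and $G$ a system of interior tubes.

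\begin{lemma}\label{lem:network}
Consider a network and numbers $a,t\geq1$, $N_1,N_2\geq2$, $\lambda\in(0,1]$ such that:
\begin{enumerate}
\item[(i)] $G$ has $k$ components, each with gap at least $\lambda$;
\item[(ii)] $d_Y\leq a\,d_W$ on each component of $Y$;
\item[(iii)] balls of radius $r\geq1$ in $(Y,d_Y)$ have at most $tr^n$ vertices;
\item[(iv)] the vertex set of $Y$ has packing constants $N_1$ for $d_W$ and $N_2$ for $d_Y$.
\end{enumerate}
Then there is a manifold $M$ whose boundary has as many components as $Y$ and does not depend on the conductances, such that
\begin{gather*}
|\Sigma|\asymp\#Y,\quad\Lambda\leq Ca,\quad\Gamma\leq Ct,\quad N_M\leq N_1^C,\quad\NS\leq N_2^C,\\
\sigma_k\geq c\lambda,\qquad|M|\leq C\Bigl(\#W+\sum_e\kappa_e\ell_e^2\Bigr).
\end{gather*}
If $n=1$, the term $C(\#Y)^2$ must be added to the bound on $|M|$.
\end{lemma}
\begin{proof}
\emph{Construction.} To each $v\in W$ we associate a connected block $B_v$, taken from a fixed finite list. It has one \emph{port} for each edge of $G$ at $v$. A port is obtained by removing an interior ball and making the metric a product with the unit sphere $\Sp^n$ near the new boundary. If $v\notin Y$, the block is a sphere $\Sp^{n+1}$ with ports.

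If $v\in Y$ and $n\geq2$, the block is an $(n+1)$-ball with ports, and with one smoothly attached \emph{arm} isometric to $\mathbb B^n\times[0,\frac12]$ for each edge of $Y$ at $v$. Its outer boundary, without the free ends of the arms, is a connected hypersurface $\Sigma_v$. If $v\in Y$ and $n=1$, the block is the rectangle $[0,2]\times[0,1]$ with ports in its middle part. Its arms are the two end strips of width $\frac12$, and $\Sigma_v$ is its bottom side.

Glue the arms along the edges of $Y$, bottom to bottom if $n=1$. In that case, close each top circle with a flat cylinder of height $|\Sigma|$ followed by a rescaled copy of a fixed smooth cap. This adds an area of at most $C(\#Y)^2$, and no shortest path between points of $\Sigma$ reaches a cap.

For each edge $e$ of $G$, join the two corresponding ports by a tube $[0,\ell_e]\times\Sp^n$ with metric $d\xi^2+\omega(\xi)^2g_{\Sp^n}$. Take $\omega=1$ near the ends and $\omega^n=\kappa_e\ell_e$ outside two intervals so short that
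$$\int_0^{\ell_e}\omega^n\leq2\kappa_e\ell_e^2,\qquad\int_0^{\ell_e}\omega^{-n}\leq2/\kappa_e.$$
We obtain a smooth connected manifold $M$ with boundary $\Sigma=\bigcup\Sigma_v$. The claims on volumes are clear.

\emph{Metric invariants.} Send arms to half-edges, tubes to edges, and the rest of each block to its vertex. If $n=1$, extend this map to be constant along the generators of the added cylinders. The map is $1$-Lipschitz and the blocks have bounded diameter. So for $x\in\Sigma_v$ and $y\in\Sigma_w$,
\begin{equation}\label{eq:qi}
\begin{aligned}
d_W(v,w)-1&\leq d_M(x,y)\leq C(d_W(v,w)+1),\\
d_Y(v,w)-1&\leq d_\Sigma(x,y)\leq C(d_Y(v,w)+1).
\end{aligned}
\end{equation}
Near $\Sigma$ there are only finitely many local models. Hence $d_\Sigma(x,y)\leq2d_M(x,y)$ whenever $d_M(x,y)\leq c$. Moreover, a ball of radius $r\leq C$ in $\Sigma$, for either distance, meets boundedly many pieces $\Sigma_v$, has measure at most $Cr^n$, and is covered by $C$ balls of radius $r/2$. At larger scales we use~\eqref{eq:qi}, (ii)--(iv) and Lemma~\ref{lem:packing}. This gives the bounds on $\Lambda,\Gamma,N_M,\NS$.

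\emph{Eigenvalue.} For $u\in H^1(M)$, let $f(v)$ be the mean of $u$ on $B_v$. The Poincar\'e and trace inequalities give
\begin{equation}\label{eq:trace}
\int_{\partial B_v}(u-f(v))^2\leq C\int_{B_v}|\nabla u|^2.
\end{equation}
Let $\delta_e$ be the difference between the means of $u$ on the two ends of the tube of $e$. By the Cauchy--Schwarz inequality and the bound on $\int\omega^{-n}$, the energy of $u$ in this tube is at least $c\kappa_e\delta_e^2$. With~\eqref{eq:trace} and $\kappa_e\leq1$, this yields
$$\sum_{e=vw\in G}\kappa_e(f(v)-f(w))^2\leq C\int_M|\nabla u|^2.$$
Every $(k+1)$-dimensional subspace contains some $u\neq0$ for which $f$ sums to zero on each component of $G$. For this $u$,
$$\int_\Sigma u^2\leq C\sum_vf(v)^2+C\int_M|\nabla u|^2\leq\frac C\lambda\int_M|\nabla u|^2.$$
Hence $\sigma_k\geq c\lambda$.
\end{proof}

\subsection{Increasing the distortion}
The next lemma shrinks the interior of $M$, slowly enough to keep $N_M$ under control. See~\cite{CEG,CiG} for other uses of conformal deformations that fix the boundary.

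\begin{lemma}\label{lem:shrink}
Let $g$ be the metric of $M$ and let $A\geq1$. There is a metric $g'$, equal to $g$ near $\Sigma$, whose invariants satisfy
$$\sigma_k'\geq A^{1-n}\sigma_k,\qquad|M|'\leq2A^{-n-1}|M|,\qquad\Lambda'\leq A\Lambda,\qquad N_M'\leq N_M^8.$$
\end{lemma}
\begin{proof}
For small $\eps>0$, choose a smooth nonincreasing function $\varphi$ with $\varphi=1$ near $0$, with $\varphi=1/A$ on $[\eps,\infty)$, and with $\sqrt s\,\varphi(s)$ nondecreasing. It suffices that $\log\varphi$ have slope in $[-\frac12,0]$ as a function of $\log s$. Let $g'=\varphi(d_M(\cdot,\Sigma))^2g$. The first three inequalities are immediate for small $\eps$.

Let $d'$ be the distance of $g'$ and put $\Phi(s)=s\varphi(s)$. We claim that
$$\Phi(s)\leq d'(x,y)\leq6\Phi(s)\qquad\text{for }x,y\in\Sigma,\ s=d_M(x,y).$$
Any path from $x$ to $y$ begins with a portion of $g$-length $s$. This portion stays within distance $s$ of $\Sigma$, which gives the lower bound.

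For the upper bound, there is $\delta>0$, independent of $\eps$, such that if $s\leq\delta$, then the points at depth $s$ below $x$ and $y$ are joined at depth $s$ by a path of $g$-length at most $2s$. Then $d'(x,y)\leq2\int_0^s\varphi+2\Phi(s)\leq6\Phi(s)$. If $s>\delta$, push a shortest path out of the $\eps$-collar along the normal geodesics. For small $\eps\leq\delta/A$, this gives $d'(x,y)\leq2\eps+2s/A\leq4\Phi(s)$.

By the claim, a $d'$-ball of radius $\Phi(s)$ in $\Sigma$ lies in a $d_M$-ball of radius $s$. It is therefore covered by $N_M^8$ balls of $d_M$-radius $s/256$. Each of these lies in a $d'$-ball of radius $6\Phi(s/256)\leq\frac6{16}\Phi(s)$.
\end{proof}

\subsection{Undistorted copies of a graph in an expander}
The following greedy construction is in the spirit of Erd\H os and Sachs~\cite{ES}.

\begin{lemma}\label{lem:copies}
Let $H$ be a connected graph with $h\geq2$ vertices, degrees at most $2n$ and diameter $R$. Put $\beta=(2n+5)^{2R}$ and $X=E_{2\beta h}$. One can draw vertex-disjoint copies $H_1,\dots,H_\beta$ of $H$ on the vertex set of $X$, using new edges, so that each $H_j$ is isometrically embedded in $X^+=X\cup H_1\cup\dots\cup H_\beta$.
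\end{lemma}
\begin{proof}
Suppose that $H_1,\dots,H_{j-1}$ have been drawn. More than $\beta h$ vertices are unused, and a closed ball of radius $2R$ in the current graph has at most $\beta$ vertices. So we can choose $h$ unused vertices at mutual distances greater than $2R$. Draw $H_j$ on them.

Consider a cycle of $X^+$ of length at most $2R$ that is not contained in $X$. Let $j$ be the largest index such that it uses an edge of $H_j$. Then the cycle lies in $H_j$. Otherwise it would contain a path of older edges joining two distinct vertices of $H_j$, contrary to the choice of these vertices.

If some $H_j$ were not isometrically embedded, two of its vertices would be joined by a path of length less than $R$ with no edge and no interior vertex in $H_j$. Closing this path inside $H_j$ gives a cycle of the kind just excluded.
\end{proof}

\subsection{The examples}
Let $L\geq3$ be an integer. We use three \emph{models}, each consisting of graphs $H,X$ and integers $\beta,a$.
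\begin{enumerate}
\item[(I)] $\beta=a=1$ and $X^+=X=H_1=H$. Here $H=E_{5^L}$ if $n\geq2$, while $L=3$ and $H=P_3$ if $n=1$.
\item[(II)] $H$ is the grid $(P_L)^n$, and $X,\beta$ come from Lemma~\ref{lem:copies}. Here $a=1$ if $n\geq2$, and $a=L^2$ if $n=1$.
\item[(III)] For $n=k=1$ only: $H$ is the cycle with $L$ vertices, $X,\beta$ come from Lemma~\ref{lem:copies}, and $a=1$.
\end{enumerate}
Write $h=\#H$. In each model $X$ has gap at least $c$, $\#X\leq2\beta h$, $\log\beta\leq CL$, the diameter of $H$ is $\asymp L$, and
\begin{equation}\label{eq:growthH}
\#\{y\in H:d_H(x,y)\leq r\}\leq Ch(r/L)^n\qquad\text{for }r\geq1.
\end{equation}
For $H=E_{5^L}$, this holds because the left-hand side is at most $5^{\min\{r,L\}}$, and $(L/r)^n\leq(1+L-r)^n\leq C5^{L-r}$ for $1\leq r\leq L$.

\begin{prop}\label{prop:examples}
Fix a model, a real number $A\geq1$ and integers $k,t,\beta'\geq1$, with $t=1$ if $n=1$. There is a manifold $M$ with $\beta\beta'$ boundary components such that
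$$\Lambda\leq CaA,\qquad\Gamma\leq Ct,\qquad\log N_M\leq CL,\qquad\log\NS\leq CL,$$
with $\NS\leq C$ in models {\rm(II)} and {\rm(III)}, and
\begin{equation}\label{eq:lower}
\bs_k\geq c\,(aAL)^2(\beta\beta'tk)^{2/n}.
\end{equation}
If $n\geq2$, then $|M|$ and $|\Sigma|$ can be prescribed arbitrarily.
\end{prop}
\begin{proof}
Let $\ell$ be an integer, large in terms of all the other data. Put $m=a\ell$ and $\tau=(L-1)\ell$.

\smallskip
\textbf{Step 1: one boundary component.}
Let $H^{(m)}$ be obtained by subdividing each edge of $H$ into $m$ edges. Put $Z=H^{(m)}$ if $n=1$, and otherwise
$$Z=H^{(m)}\times(P_s)^{n-1}\times P_t,\qquad s=\bigl\lceil m(L^n/h)^{1/(n-1)}\bigr\rceil.$$
Since $L^n\leq Ch$, we have $s,t\leq Cm$. The size of $Z$ and its diameter $\Delta$ satisfy
\begin{equation}\label{eq:sizeZ}
\#Z\asymp t(Lm)^n,\qquad\Delta\asymp Lm.
\end{equation}
Let $\phi:Z\to H$ send a vertex to a vertex of $H$ nearest to its first coordinate. The largest fibre of $\phi$ has $q\leq C\#Z/h$ elements, and
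\begin{equation}\label{eq:phi}
m\,d_H(\phi x,\phi y)-m\leq d_Z(x,y)\leq m\,d_H(\phi x,\phi y)+Cm.
\end{equation}
A ball of radius $r\geq1$ in $Z$ has at most $Ctr^n$ vertices. For $r\leq m$ this follows from the product structure. For $r\geq m$, the number of vertices is at most $Cqh(r/(Lm))^n\leq Ctr^n$ by~\eqref{eq:growthH}--\eqref{eq:phi}.

Choose $z^-,z^+\in Z$ at distance $\Delta$. Take $k$ copies of $Z$, called \emph{bodies} and indexed by $i\in\Z/k\Z$. Join $z^+$ in the $i$-th body to $z^-$ in the next one by a path with $\tau$ edges, called the $i$-th \emph{neck}. We call the resulting graph a \emph{necklace}. In model (III) the necklace is $Z$ itself, with no neck. For $n=1$ the necklace is always a cycle.

A ball of radius $r\geq1$ in the necklace meets at most $C(1+r/\Delta)$ bodies and necks. Its trace on each of them lies in three balls of radius $r$ of that body or neck. As $\tau\leq C\Delta$, the ball has at most $C(1+r/\Delta)\,t\min\{r,\Delta\}^n\leq Ctr^n$ vertices.

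Let $N_H\geq2$ be a packing constant of $H$. We can take $N_H\leq5^L$ in model (I) and $N_H\leq C$ in the others. A ball of radius at most $Cm$ in $Z$ lies in boundedly many isometrically embedded boxes of $\Z^{n+1}$. Together with Lemma~\ref{lem:packing} and~\eqref{eq:phi}, this shows that $Z$ has a packing constant at most $N_H^C$. The necklace also has a packing constant
$$N_2\leq N_H^C.$$
For radii at most $C\Delta$, this follows from the description of balls just given. For larger radii, apply Lemma~\ref{lem:packing} to the index map onto the cycle $\Z/k\Z$, with distances multiplied by $\Delta$.

\smallskip
\textbf{Step 2: the network.}
Fix $\kappa\in[\ell^{-2},(\beta')^{-2}]$. Take $\beta$ necklaces, and let $Z_{ij}$ be the $i$-th body of the $j$-th one. Take also $k$ copies $Q_i$ of $X\times E_q$. Identify the vertices of $Z_{ij}$ with distinct vertices of $Q_i$, in such a way that the $X$-coordinate of $z$ is the copy of $\phi(z)$ in $H_j$. The set $W$ consists of the vertices of the $Q_i$ and the interior vertices of the necks. The graph $Y$ is the union of the necklaces. The graph $G$ has the following edges, all of conductance $\kappa$:
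\begin{itemize}
\item the edges of the graphs $Q_i$, with length $\ell$;
\item pendant edges of length $\tau$, which join the interior vertices of the $i$-th neck of the $j$-th necklace to distinct vertices of $Z_{ij}$. This is possible because $\tau\leq\#Z$.
\end{itemize}
Finally, take the product with $P_{\beta'}$. That is, take $\beta'$ copies of this network, and join corresponding vertices of consecutive copies by edges of $G$ of length $1$ and conductance $1$.

Now $Y$ consists of $\beta\beta'$ necklaces, and $G$ has $k$ components, each with gap at least $c\kappa$. Since $\#Q_i\leq2\beta hq\leq C\beta\#Z$,
\begin{equation}\label{eq:count}
\#W\asymp\#Y\asymp\beta\beta'k\,\#Z.
\end{equation}
Whenever there are necks, $\tau^3\leq L^3\ell^3\leq C\ell^2\#Z$. For $n\geq2$ this follows from~\eqref{eq:sizeZ} because $\ell$ is large. For $n=1$ it holds because $a\geq cL^2$ in models (I) and (II). Using $\kappa\ell^2\geq1$, we get
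\begin{equation}\label{eq:cost}
\#W+\sum_e\kappa_e\ell_e^2\leq C\kappa\ell^2\#Y.
\end{equation}

\smallskip
\textbf{Step 3: distortion.}
We claim that $d_Y(x,y)\leq Ca\,d_W(x,y)$ for $x,y$ in the same necklace. By the product structure we may assume $\beta'=1$. Let $\gamma$ be a shortest path from $x$ to $y$ in $Y\cup G$, of length $|\gamma|$. We may assume that it uses an edge of $G$.

Suppose first that there are necks and that $|\gamma|\geq\tau$. Map $W$ to the circle $\R/k\tau\Z$ by sending $Q_i$ to $i\tau$, and each $i$-th neck at unit speed onto $[i\tau,(i+1)\tau]$. This map is $1$-Lipschitz. Following the necklace above a shortest arc between the images of $x$ and $y$ gives
$$d_Y(x,y)\leq|\gamma|+(|\gamma|/\tau+1)\Delta\leq Ca|\gamma|,$$
because $\Delta\leq Ca\tau$.

Otherwise, $\gamma$ contains no pendant edge and no entire neck. After removing an initial and a final segment lying in necks, we may assume that $x,y\in Z_{ij}$ and that all vertices of $\gamma$ lie in $Q_i$. Then $\gamma$ consists of $p$ edges of $Q_i$, with $1\leq p\leq|\gamma|/\ell$, and of at most $p+1$ paths in bodies. Project it to $X^+$. An edge of $Q_i$ moves the projection by at most $1$. By~\eqref{eq:phi}, a path of length $l$ in a body moves it by at most $l/m+1$. Since $H_j$ is isometrically embedded in $X^+$,
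$$d_H(\phi x,\phi y)\leq2p+1+|\gamma|/m\leq4|\gamma|/\ell.$$
Using~\eqref{eq:phi} again, $d_Y(x,y)\leq Cm|\gamma|/\ell=Ca|\gamma|$. This proves the claim.

For $\beta'=1$, a $d_W$-ball of radius $r$ therefore meets each of the $\beta$ necklaces inside a $d_Y$-ball of radius $Car$. So $(Y,d_W)$ has a packing constant at most $\beta N_2^{C\log(2a)}$. Taking the product with a path at most squares this number, up to a factor $C$. In every model, $(Y,d_W)$ thus has a packing constant $N_1$ with $\log N_1\leq CL$.

\smallskip
\textbf{Step 4: conclusion.}
Apply Lemma~\ref{lem:network} and then Lemma~\ref{lem:shrink}. If $n=1$, take $\kappa=(\beta')^{-2}$. In that case $\#Y$ grows linearly in $\ell$, so $(\#Y)^2\leq\kappa\ell^2\#Y$ for large $\ell$. We obtain a manifold with the stated metric invariants which, by~\eqref{eq:cost}, satisfies
\begin{equation}\label{eq:final}
\sigma_k\geq cA^{1-n}\kappa,\qquad|M|\leq C_0A^{-n-1}\kappa\ell^2|\Sigma|,
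\end{equation}
with $C_0=C_0(n)$. Hence $\bs_k\geq cA^2|\Sigma|^{2/n}/\ell^2$. By~\eqref{eq:sizeZ} and~\eqref{eq:count} we have $|\Sigma|\asymp\beta\beta'kt(La\ell)^n$, and~\eqref{eq:lower} follows.

Now let $n\geq2$. By scaling, it suffices to prescribe the ratio $V=|M|/|\Sigma|^{1+1/n}$. Since $\Sigma$ does not depend on $\kappa$, we can define $\kappa$ by $C_0A^{-n-1}\kappa\ell^2=V|\Sigma|^{1/n}$. As $\ell\to\infty$ this number has order $1/\ell$, so it lies in $[\ell^{-2},(\beta')^{-2}]$ for large $\ell$. Multiply the metric by a function that is at least $1$ and equals $1$ outside a tiny interior ball, so that the volume bound in~\eqref{eq:final} becomes an equality. This does not decrease $\sigma_k$. Since paths can go around the ball, it multiplies extrinsic distances on $\Sigma$ by factors in $[1,2]$. All the estimates are therefore preserved, by Lemma~\ref{lem:packing} with $\rho=0$ in the case of $N_M$.
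\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
The upper bounds follow from Theorem~\ref{thm:main}, Theorem~\ref{thm:surface} and Corollary~\ref{cor:laplace}. For the lower bounds in (a) and (b), we apply Proposition~\ref{prop:examples} with
$$A=\Lambda/(Ca),\qquad\beta'=\lfloor b/\beta\rfloor,\qquad t=\lfloor\Gamma/C\rfloor\ \text{ if }n\geq2.$$
In each choice of $L$ below, $c_1=c_1(n)$ is small, and $K$ is large in terms of $c_1$. Then $\beta\leq b$, $A\geq1$, $t\geq1$, and the manifold belongs to the class that defines $\mathcal S_k$. Since $\beta\beta'\geq b/2$, we get
\begin{equation}\label{eq:S}
\mathcal S_k\geq c\Lambda^2L^2(b\,\Gamma k)^{2/n}.
\end{equation}
Put $\mu=\log\min\{N_M,b\}$.

\subsubsection*{a) Dimension at least three}
Use model (I) with $L=\lfloor c_1\log\min\{N_M,\NS\}\rfloor\geq3$. If $c_1\mu\geq3$, use also model (II) with $L=\lfloor c_1\mu\rfloor$. Since $\log N\leq\log\min\{N_M,\NS\}+\mu$, one of these choices has $L\geq c\log N$, and~\eqref{eq:S} proves (a).

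\subsubsection*{b) Surfaces}
Here $\log N\leq\mu+2$. Model (I) gives $\mathcal S_k\geq c\Lambda^2b^2k^2$. Model (II) with $L=\lfloor c_1\min\{\mu,\sqrt\Lambda\}\rfloor$ gives
$$\mathcal S_k\geq c\Lambda^2b^2k^2\min\{\Lambda,\log^2N\}.$$
Model (III) with $L=\lfloor c_1\mu\rfloor$ gives
$$\mathcal S_k\geq\mathcal S_1\geq c\Lambda^2b^2\log^2N.$$
If one of these values of $L$ is less than $3$, the corresponding inequality already follows from model (I). This proves (b).

\subsubsection*{c) Laplace eigenvalues}
Use model (I) with $L=\lfloor c_1\log\NS\rfloor$ and $t=\lfloor\Gamma/C\rfloor$. Let $Y$ be the necklace of Step~1, now with $\tau=1$, so that every vertex lies in a body. The estimates of Step~1 remain valid. Let $\Sigma$ be glued from the pieces $\Sigma_v$, $v\in Y$. As in Lemma~\ref{lem:network}, it admits the constants $\Gamma$ and $\NS$, and $|\Sigma|\asymp kt(Lm)^n$.

Let $f$ be a function on $H^{(m)}$ with energy $\mathcal E$, and let $\bar f$ be its mean on the vertices of $H$. The Cauchy--Schwarz inequality along each subdivided edge shows that the restriction of $f$ to $H$ has energy at most $m\mathcal E$, and that
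$$\sum_{H^{(m)}}(f-\bar f)^2\leq Cm\sum_H(f-\bar f)^2+Cm^2\mathcal E\leq Cm^2\mathcal E.$$
So $H^{(m)}$ has gap at least $c/m^2$. The same holds for $Z$, because $s,t\leq Cm$.

For $u\in H^1(\Sigma)$, let $f(v)$ be the mean of $u$ on $\Sigma_v$. The Poincar\'e inequalities on single pieces and on unions of two adjacent pieces give
$$\sum_v\int_{\Sigma_v}(u-f(v))^2+\sum_{vw\in Y}(f(v)-f(w))^2\leq C\int_\Sigma|\nabla u|^2.$$
If $f$ sums to zero on each of the $k$ bodies, it follows that $\int_\Sigma u^2\leq Cm^2\int_\Sigma|\nabla u|^2$. Hence $\lambda_k\geq c/m^2$ and $\lambda_k|\Sigma|^{2/n}\geq cL^2(tk)^{2/n}$. This proves (c).\qed

\end{document}
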